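\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={33pc,605pt},centering]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cint}{\frac1{2\pi i}\int_{\mathcal C}}

\begin{document}

\title[The Bouchaud trap model in dimensions two and higher]{Heat kernel fluctuations and quantitative homogenization for the Bouchaud trap model in dimensions two and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

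\begin{abstract}
We determine the asymptotics of the quenched on-diagonal heat kernel of the symmetric Bouchaud trap model on $\Z^d$ for every $d\ge2$ and every tail exponent $\alpha>0$. The heat kernel is almost surely asymptotic to a deterministic function if and only if $d\le3$ or $\alpha>d/4$. Thus the fluctuations known in one dimension disappear in dimensions two and three, and return from dimension four onwards. In the plane, which is the critical case for the scaling limit, we also prove a Berry-Esseen theorem and a quenched local limit theorem in total variation, both with rate $(\log t)^{-1/2}$. In the fractional kinetics regime $\alpha<1$, we show that this is the true order of the sample-to-sample fluctuations. These are asymptotically Gaussian, and the on-diagonal heat kernel obeys a law of the iterated logarithm with an explicit constant.
\end{abstract}

\maketitle

\section{Introduction}

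How much of the disorder of a random medium remains visible in the long-time behaviour of a walk moving through it? A scaling limit answers this only in part. The heat kernel is a finer probe, since a rare event such as a return to the starting point may be governed by a small and atypical region. The speed of convergence to the limit is another, since it measures how efficiently the walk averages the medium.

Andres, Croydon and Kumagai \cite{ACK} studied both questions for the Bouchaud trap model on $\Z$. They showed that the on-diagonal heat kernel fluctuates precisely when the traps have infinite mean, and obtained rates of homogenization when the traps have finite variance. They also asked for optimal rates, and pointed to quantitative local limit theorems in harder settings as a goal. Here we take up these questions on $\Z^d$, $d\ge2$, where resistance methods no longer give sharp information. We first find the complete phase diagram for on-diagonal fluctuations (Section~\ref{hkf}). We then develop a quantitative theory in the plane, with an optimal rate in the regime where the limit is not Gaussian (Section~\ref{qsh}).

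\subsection{The model}
Let $d\ge2$, and let $\tau=(\tau_x)_{x\in\Z^d}$ be i.i.d.\ under $\PP$, with
\[\PP[\tau_0\ge u]=u^{-\alpha},\qquad u\ge1,\]
for some $\alpha>0$. Put $\beta=\alpha\wedge1$ and $m=\E\tau_0$. The Bouchaud trap model (BTM) \cite{Bou} is the Markov chain $X$ with generator $\tau_x^{-1}\Delta$, where $\Delta f(x)=\frac1{2d}\sum_{y\sim x}(f(y)-f(x))$. Its quenched law is $P^\tau_x$, and its heat kernel is
\[p^\tau_t(x,y)=P_x^\tau(X_t=y)/\tau_y .\]
Let $Y$ be the simple random walk with generator $\Delta$ and transition kernel $p^Y$. We write $g_\sigma=(\sigma-\Delta)^{-1}\delta_0$, and $g=g_0$ when $d\ge3$. The norm of $L^q(\PP)$ is $\|\cdot\|_q$.

\subsection{Scaling limits and heat kernel fluctuations}\label{hkf}
Set $h_t=\frac\beta\pi\log t$ if $d=2$, and $h_t=h=g(0)$ if $d\ge3$. With $c_\alpha=\pi\alpha/\sin(\pi\alpha)$, define the spatial scale $N_t$ by
\[N_t^{-2}=\begin{cases}c_\alpha h_t^{\alpha-1}t^{-\alpha},&\alpha<1,\\ t^{-1}\log t,&\alpha=1,\\ m\,t^{-1},&\alpha>1.\end{cases}\]
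Let $B$ be Brownian motion with generator $\frac1{2d}\nabla^2$, let $V$ be an independent subordinator with Laplace exponent $\zeta^\beta$, and put $Z=B_{V^{-1}(1)}$. For $\alpha<1$, Ben Arous and \v{C}ern\'y \cite{BC} proved that, $\PP$-a.s., the rescaled walk converges to the fractional kinetics process $B_{V^{-1}}$; in particular, $X_t/N_t$ converges in law to $Z$. See \cite{BCM} for aging in the plane, and \cite{BaC,Ce,Mo} for non-symmetric dynamics. For $\alpha>1$ the limit is Brownian, and when $\alpha>d/2$ the local limit theorem is contained in \cite{AT}.

The scaling limit has the same form in every dimension $d\ge2$, but the heat kernel does not. For $d\ge4$, define
\[\theta=\frac{2\alpha(d-2)}d,\qquad \kappa=\frac d{2d-4},\qquad
\phi(t)=\begin{cases}t^{-1-\theta}\log t,&d=4,\\ t^{-1-\theta},&d\ge5,\end{cases}\]
and, when $\alpha>1$, $K_d=m^{d/2-1}(d/2\pi)^{d/2}$.

\begin{theorem}\label{thm:phase}
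\hspace{1pt}
\begin{enumerate}
\item[(i)] If $d=2$, then $\PP$-a.s.\ $\lim_{t\to\infty}t\,p_t^\tau(0,0)=\beta/\pi$.
\item[(ii)] If $d=3$, then $\PP$-a.s.
\[\lim_{t\to\infty}tN_t\,p_t^\tau(0,0)=\frac{3\sqrt6\,\beta}{4\pi\,\Gamma(1-\beta/2)}.\]
\item[(iii)] If $d\ge4$ and $\alpha>d/4$, then $\PP$-a.s.\ $\lim_{t\to\infty}t^{d/2}p^\tau_t(0,0)=K_d$.
\item[(iv)] If $d\ge4$ and $\alpha\le d/4$, then $p_t^\tau(0,0)/\phi(t)$ converges in distribution to a $(0,\infty)$-valued limit, but $\PP$-a.s.\ $\limsup_{t\to\infty}p_t^\tau(0,0)/\phi(t)=\infty$.
\end{enumerate}
\end{theorem}

So in case (iv), and only then, no deterministic function is almost surely comparable to $p_t^\tau(0,0)$. The next result describes this phase in more detail.

\begin{theorem}\label{thm:fluct}
Let $d\ge4$ and $\alpha\le d/4$.
\begin{enumerate}
\item[(i)] If $d=4$, then in $\PP$-probability
\[\frac{p_t^\tau(0,0)}{\phi(t)}\to\frac2{\pi^2}\Big(\alpha^2\Gamma(1+\alpha)h^{\alpha-1}+2\cdot\one_{\{\alpha=1\}}\Big).\]
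\item[(ii)] Let $d\ge5$. Put $K=K_d$ if $\alpha=d/4$, and $K=0$ otherwise. There is $c>0$ such that, $\PP$-a.s.,
\begin{equation}\label{onetrap}
p_t^\tau(0,0)=Kt^{-d/2}+\sum_{z\in\Z^d}\frac{g(z)^2}{h^2\tau_z}\,e^{-t/(h\tau_z)}+O\big(t^{-c}\phi(t)\big).
\end{equation}
Moreover, $\Sigma_t=p_t^\tau(0,0)/\phi(t)-K$ converges in distribution to a positive $\kappa$-stable law, and $\PP$-a.s.
\[\limsup_{t\to\infty}\frac{\Sigma_t}{(\log t)^{\vartheta}}=\begin{cases}0,&\vartheta>2-\frac4d,\\ \infty,&\vartheta\le2-\frac4d,\end{cases}
\qquad\liminf_{t\to\infty}\,(\log\log t)^{1-\frac4d}\,\Sigma_t\in(0,\infty).\]
\end{enumerate}
\end{theorem}

\begin{remark}
The nearest trap of depth $t$ lies at distance about $t^{\alpha/d}$. Reaching it and coming back costs $t^{-\theta}$, while an ordinary loop of duration $t$ costs $t^{1-d/2}$. These balance at $\alpha=d/4$. The strategy of hiding in a single trap goes back to work on anomalous decay for random conductances \cite{BBHK,BB}, and it is also central to the tail estimates for random walk in random scenery in \cite{DF19,DF20}. For heat kernel fluctuations in other media, see \cite{ACKs,FHK}.
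\end{remark}

\subsection{Quantitative stochastic homogenization}\label{qsh}
Rates of homogenization are well understood for diffusive walks, see for instance \cite{AKM,DaGu}. For the one-dimensional BTM, Oishi \cite{Oi} improved the rates of \cite{ACK} and extended them to all $\alpha>1$. We know of no earlier rate or local limit theorem for the planar model with $\alpha\le1$. The plane is delicate because, for $\alpha<1$, only about $\log t$ traps of the relevant depth $t/\log t$ lie within distance $N_t$ of the origin. The limit is deterministic only because this number diverges.

Let $d=2$ for the rest of this subsection. Ordering $\R^2$ coordinatewise, set
\[D_t=\sup_{y\in\R^2}\big|P_0^\tau(X_t\le N_ty)-P(Z\le y)\big|.\]

\begin{theorem}[Berry-Esseen theorem]\label{thm:be}
\hspace{1pt}
\begin{enumerate}
\item[(i)] For all $\alpha>0$, $q<\infty$ and $\delta>0$, we have $\|D_t\|_q=O((\log t)^{-1/2})$, and $\PP$-a.s.\ $D_t=O((\log t)^{-1/2+\delta})$.
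\item[(ii)] Let $\alpha<1$ and $f\in C_c^\infty(\R^2)$. Under $\PP$,
\[\sqrt{\log t}\,\big(E_0^\tau f(X_t/N_t)-Ef(Z)\big)\]
converges in distribution to a centred normal law, which is non-degenerate if $Ef(Z)\ne f(0)$. In particular, the rate in (i) is optimal:
\[\lim_{c\downarrow0}\limsup_{t\to\infty}\PP\big(D_t\le c(\log t)^{-1/2}\big)=0.\]
\end{enumerate}
\end{theorem}

Let $\cC$ be the upward oriented contour made of the arc $\{|\zeta|=1,\ |\arg\zeta|\le3\pi/4\}$ and the two rays $\{|\zeta|\ge1,\ \arg\zeta=\pm3\pi/4\}$. Let
\[k_\zeta(y)=\tfrac2\pi\mathrm K_0\big(2\zeta^{\beta/2}|y|\big)\]
be the kernel of $(\zeta^\beta-\frac14\nabla^2)^{-1}$, where $\mathrm K_0$ is the modified Bessel function. By convention, $k_\zeta(0)=0$. For $u\ge0$, define
\[\mathsf p(y,u)=\cint e^\zeta\,\frac{k_\zeta(y)}{1+\zeta u}\,d\zeta,\qquad
\pi_t(x)=\frac{\tau_x}t\,\mathsf p\Big(\frac x{N_t},\frac{h_t\tau_x}t\Big).\]
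For $y\ne0$, $\mathsf p(y,0)$ equals $\pi^{-1}e^{-|y|^2}$ if $\alpha\ge1$, and is the time fractional Poisson kernel of \cite{CKKW} if $\alpha<1$. The second argument delays time by an exponential variable of mean $u$, which accounts for the final stay in the trap at $x$.

\begin{theorem}[Quantitative local limit theorem]\label{thm:llt}
\hspace{1pt}
\begin{enumerate}
\item[(i)] For every $\alpha>0$, the bounds of Theorem~\ref{thm:be}(i) also hold with $D_t$ replaced by
\[\sum_{x\in\Z^2}\big|P_0^\tau(X_t=x)-\pi_t(x)\big|.\]
Moreover, $\|t\,p_t^\tau(0,x)-\mathsf p(x/N_t,0)\|_q\le C_q((\log t)^{-1/2}+|x|^{-1})$ for all $x\ne0$ and large $t$.
\item[(ii)] Let $\alpha<1$, and define $v\in(0,\infty)$ by
\[v^2=\frac{\sin\pi\alpha}{\alpha}\int_{\R^2}\int_0^\infty H_0(y,u)^2\,\frac{du\,dy}{u^{1+\alpha}},\qquad
H_0(y,u)=-\cint e^\zeta\frac{\zeta u\,k_\zeta(y)^2}{1+\zeta u}\,d\zeta.\]
Then $\sqrt{\log t}\,(t\,p_t^\tau(0,0)-\alpha/\pi)$ converges in distribution to a centred normal law of variance $v^2$. Furthermore, for either choice of sign, $\PP$-a.s.
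\[\limsup_{t\to\infty}\ \pm\sqrt{\frac{\log t}{2\log\log t}}\,\Big(t\,p^\tau_t(0,0)-\frac\alpha\pi\Big)=v.\]
\end{enumerate}
\end{theorem}

In \cite{ACK}, the local theorem is deduced from a Berry-Esseen theorem and equicontinuity. For $\alpha<1$ the planar heat kernel depends on the depth of its endpoint, so we go in the opposite direction and start from the resolvent $(\lambda\tau-\Delta)^{-1}$. Replacing a random potential by the constant that matches its single-site scattering amplitude is the idea behind the coherent potential approximation \cite{So}. Gaussian corrections of a similar kind are known for the Laplacian with many small obstacles \cite{FOT}.

\begin{remark}
For $\alpha\ge1$ the planar rates above are valid, but we do not claim that they are sharp. We do not address optimal rates for $d\ge3$, or non-symmetric dynamics.
\end{remark}

\subsection{Organisation of the article}
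Section~\ref{sec:pre} collects identities for the resolvent and studies the sum in \eqref{onetrap}. Section~\ref{sec:hke} proves Theorem~\ref{thm:phase}(ii)--(iv) and Theorem~\ref{thm:fluct}. Section~\ref{sec:plane} treats the plane and proves Theorems~\ref{thm:phase}(i), \ref{thm:be} and \ref{thm:llt}. The constants $c,C\in(0,\infty)$ may change from line to line. We use standard facts about $Y$ \cite{LL}, in particular
\begin{equation}\label{srw}
p_s^Y(0,0)=\Big(\frac d{2\pi s}\Big)^{d/2}\big(1+O(s^{-1})\big),\qquad g(z)\sim\tfrac d2\,\Gamma\big(\tfrac d2-1\big)\pi^{-d/2}|z|^{2-d}.
\end{equation}

\section{Resolvent estimates and sums over traps}\label{sec:pre}

The walk $X$ is the time change of $Y$ by $A_s=\int_0^s\tau_{Y_u}du$. Hence, for $\lambda>0$,
\begin{equation}\label{FK}
G(x,y)=G_\lambda(x,y):=\int_0^\infty e^{-\lambda t}p_t^\tau(x,y)\,dt=\int_0^\infty E_x\big[e^{-\lambda A_s};Y_s=y\big]\,ds .
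\end{equation}
This is the kernel of $(\lambda\tau-\Delta)^{-1}$, and it decreases in $\lambda$ and in each $\tau_z$. By the spectral theorem, $p_t^\tau(x,y)=\int e^{-ts}\nu_{xy}(ds)$ for spectral measures $\nu_{xy}$ on $[0,2]$, with $\nu_{xx}\ge0$. So $p_t^\tau(x,x)$ decreases in $t$, and $G_\lambda(x,y)=\int(\lambda+s)^{-1}\nu_{xy}(ds)$ extends analytically to $\lambda\notin(-\infty,0]$.

Let $G^z$ be the resolvent with $\tau_z$ replaced by $0$, and set
\[\gamma_z=G^z(z,z),\qquad b_z=\frac{\lambda\tau_z}{1+\lambda\tau_z\gamma_z}.\]
Note that $G^z$ is independent of $\tau_z$. The formula for a rank-one perturbation gives
\begin{equation}\label{rank1}
G(x,y)=G^z(x,y)-b_zG^z(x,z)G^z(z,y),\qquad \lambda\tau_zG(x,z)=b_zG^z(x,z).
\end{equation}
For $\lambda>0$ we have $\gamma_z\ge1$, and $\gamma_z\le g(0)$ if $d\ge3$. Comparison with the environment equal to $1$ off $z$ gives $1/\gamma_z\ge1/g_\lambda(0)-\lambda$, so in any dimension $\gamma_z\le2g_\lambda(0)$ for small $\lambda$. If $|\arg\lambda|\le7\pi/8$, then $|\lambda+s|\asymp|\lambda|+s$, and the argument of $(\lambda+s)^{-1}$ lies between $0$ and $-\arg\lambda$. Integrating against $\nu_{zz}$ and letting $\tau_z\downarrow0$, we get
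\begin{equation}\label{sector}
|\gamma_z(\lambda)|\asymp\gamma_z(|\lambda|),\qquad |b_z|\le C\min\big(|\lambda|\tau_z,\,|\gamma_z|^{-1}\big).
\end{equation}
Let $\bar G=\E G(0,\cdot)$. Taking expectations in $(\lambda\tau-\Delta)G(0,\cdot)=\delta_0$ shows that, for any $\sigma\notin(-\infty,0]$,
\begin{equation}\label{mean}
\bar G=g_\sigma-g_\sigma*e,\qquad e(z)=\E[b_zG^z(0,z)]-\sigma\bar G(z).
\end{equation}

We will take $\lambda=\zeta/t$ and approximate $b_z$ by $\bar b_z=\lambda\tau_z/(1+h_t\lambda\tau_z)$, using
\begin{equation}\label{bb}
b_z-\bar b_z=b_z\bar b_z(h_t-\gamma_z).
\end{equation}
Direct integration shows that $\E\bar b_z$ equals $c_\alpha h_t^{\alpha-1}\lambda^\alpha+O(|\lambda|)$ if $\alpha<1$, equals $\lambda\log(1+1/(h_t\lambda))$ if $\alpha=1$, and equals $m\lambda(1+O(|h_t\lambda|^c))$ if $\alpha>1$. Thus, for $\zeta\in\cC$ with $|\zeta|\le\log^2t$,
\begin{equation}\label{Eb}
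\E\bar b_z=N_t^{-2}\Big(\zeta^\beta+O\Big(|\zeta|^2\,\frac{\log\log t}{\log t}\Big)\Big).
\end{equation}

\begin{lemma}\label{lem:ann}
Let $\lambda>0$, and suppose $\gamma_z\le M$ in every environment bounded below by $1$. Put $\sigma=\E[\lambda\tau_0/(1+M\lambda\tau_0)]$. Then $\|G(0,x)\|_q\le g_{\sigma/q}(x)$ for every integer $q\ge1$.
\end{lemma}
\begin{proof}
We have $\E[b_zG^z(0,z)]\ge\sigma\E G^z(0,z)\ge\sigma\bar G(z)$. So $e\ge0$ in \eqref{mean}, which settles the case $q=1$ for any law on $[1,\infty)$.

For general $q$, let $\tilde\tau_z$ equal $\tau_z$ with probability $1/q$ and $1$ otherwise, independently. The function $\Lambda(u)=\E e^{-u(\tau_0-1)}$ is decreasing, so
\[\Lambda\Big(\sum_{i\le q}u_i\Big)\le\prod_{i\le q}\Lambda(u_i)^{1/q}\le\prod_{i\le q}\Big(1-\frac1q+\frac{\Lambda(u_i)}q\Big).\]
Represent $G(0,x)^q$ by $q$ independent walks through \eqref{FK}, and apply this at each site, with $u_i$ equal to $\lambda$ times the local time of the $i$-th walk. This gives $\E[G(0,x)^q]\le(\E\tilde G(0,x))^q$, where $\tilde G$ is the resolvent for $\tilde\tau$. The constant $\sigma$ associated with $\tilde\tau$ is at least $\sigma/q$, so the case $q=1$ completes the proof.
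\end{proof}

\begin{lemma}\label{lem:ros}
Let $U$ be an integrable function of $\tau$. Suppose that $|U-U^z|\le w(\tau_z)R_z$ for every $z$, where $U^z$ and $R_z$ do not depend on $\tau_z$. Then, for $q\ge2$,
\[\|U-\E U\|_q\le C_q\Big(\E w^2\sum_z\|R_z\|_q^2\Big)^{1/2}+C_q\Big(\E w^q\sum_z\|R_z\|_q^q\Big)^{1/q}.\]
\end{lemma}
\begin{proof}
Reveal the sites one at a time. The martingale increment $d_z$ of $U$ at $z$ satisfies $|d_z|\le(w(\tau_z)+\E w)\,\E[R_z\,|\,\mathcal F_{z-}]$. The Burkholder-Rosenthal inequality \cite[Theorem~21.1]{Bur} states that
\[\Big\|\sum d_z\Big\|_q\le C_q\Big\|\sum\E\big[|d_z|^2\,\big|\,\mathcal F_{z-}\big]\Big\|_{q/2}^{1/2}+C_q\Big(\sum\|d_z\|_q^q\Big)^{1/q},\]
and the claim follows from the triangle inequality.
\end{proof}

For $d\ge5$ and $\psi(u)=u^{-1}e^{-1/u}$, the sum in \eqref{onetrap} equals $\phi(t)S_t$, where
\[S_t=t^\theta h^{-1}\sum_zg(z)^2\,\psi(h\tau_z/t).\]

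\begin{prop}\label{prop:S}
Let $d\ge5$. Then $S_t$ converges in distribution to a positive $\kappa$-stable law. Moreover, $\PP$-a.s., $S_t=o((\log t)^\vartheta)$ for every $\vartheta>1/\kappa$, and $\liminf_t(\log\log t)^{1/\kappa-1}S_t\in(0,\infty)$.
\end{prop}
\begin{proof}
Let $\Theta(x)=\sum_z(1-e^{-xg(z)^2})$. By \eqref{srw} and $\kappa<1$, we have $\Theta(x)\le Cx^\kappa$ for all $x>0$, and $\Theta(x)/x^\kappa$ has a positive limit at infinity. Each summand of $S_t$ is $O(1/t)$ unless $\tau_z>t/\log^2t$. Since $\theta\kappa=\alpha$, dominated convergence gives, uniformly for $(\log t)^{-C}\le s\le(\log t)^C$,
\begin{equation}\label{lap}
-\log\E e^{-sS_t}\sim\Big(\frac ht\Big)^\alpha\int_{h/t}^\infty\Theta\big(st^\theta\psi(u)/h\big)\frac{\alpha\,du}{u^{1+\alpha}}\sim c_*s^\kappa,
\end{equation}
with $c_*\in(0,\infty)$. This proves the convergence in distribution.

Since $\phi(t)S_t$ decreases in $t$, almost sure bounds for all large $t$ need only be checked along $t=2^k$. By \eqref{lap}, $\PP(S_t>x)\le C(1-\E e^{-S_t/x})\le Cx^{-\kappa}$ when $x$ is a power of $\log t$. This gives the upper bound by Borel-Cantelli. Next, $\PP(S_t\le x)\le\exp(sx-c_*s^\kappa/2)$. With $c_*s^\kappa=8\log\log t$ and $sx=2\log\log t$, this is at most $(\log t)^{-2}$, so the liminf is positive.

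In the other direction, $\PP(S_t\le x)\ge\exp(-2c_*s^\kappa)-e^{-sx}$. With $8c_*s^\kappa=sx=\log\log t$, we get
\begin{equation}\label{small}
\PP\big(S_t\le C(\log\log t)^{1-1/\kappa}\big)\ge\tfrac12(\log t)^{-1/4}.
\end{equation}
Take $t=e^{j^2}$ and a large constant $M$. Let $S_t'\le S_t$ be the part of the sum with $(\log t)^{-M}\le|z|t^{-\alpha/d}\le(\log t)^M$. These annuli are disjoint for large $j$, so by the second Borel-Cantelli lemma the event in \eqref{small}, with $S'_t$ in place of $S_t$, occurs infinitely often. The sites outside the annulus contribute a mean $O((\log t)^{-M})$. The sites inside it contribute $O(1/t)$ unless one of them has $\tau_z>t/\log^2t$, which has probability $O((\log t)^{2\alpha-Md})$. Hence $S_t-S_t'=O(1/\log t)$ almost surely along the sequence, and the liminf is finite.
\end{proof}

\section{Heat kernel estimates}\label{sec:hke}

In this section $d\ge3$ and $h=g(0)$. We work with the convex decreasing function
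\[F(t)=\int_t^\infty p^\tau_s(0,0)\,ds,\qquad F(0)=h.\]

\subsection{Dimension three}

\begin{proof}[Proof of Theorem~\ref{thm:phase}(ii)]
Let $\lambda=1/t$ and $\sigma=\E\bar b_0\sim N_t^{-2}$. Put
\[\Phi(\lambda)=h-G_\lambda(0,0)=\lambda\int_0^\infty e^{-\lambda s}F(s)\,ds .\]
In \eqref{mean}, we have $e(z)=\E[(b_z-\bar b_z)G^z(0,z)]+\sigma\E[G^z(0,z)-G(0,z)]$. Note that $b_z\le w_z:=\lambda\tau_z\wedge1$, that $\E w_z\le C\sigma$, and that $G^z(0,z)\le g(z)$. So \eqref{rank1} and \eqref{bb} give
\[0\le e(z)\le\sigma g(z)\big(\E[h-\gamma_0]+C\sigma\big)=o(\sigma)\,g(z),\]
where we used that $\gamma_0\uparrow h$ as $\lambda\downarrow0$. Since $\sigma\sum_zg_\sigma(z)g(z)=h-g_\sigma(0)$, it follows from \eqref{mean} and \eqref{srw} that
\[\E\Phi\sim h-g_\sigma(0)\sim\frac{3\sqrt6}{2\pi}\sqrt\sigma.\]

By \eqref{rank1}, lowering $\tau_z$ changes $\Phi$ by at most $w_zg(z)^2$, whatever the other depths are. Let $\Phi'$ be obtained by setting $\tau_z=1$ for $|z|\le r=\sigma^{-1/3}$. Then $\E|\Phi-\Phi'|\le C\sigma r$, and Lemma~\ref{lem:ros} gives $\mathrm{Var}\,\Phi'\le C\sigma/r$. Hence $\E|\Phi-\E\Phi|\le C\sigma^{2/3}$.

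Borel-Cantelli along geometric sequences and the monotonicity of $\Phi$ now show that $\Phi(1/t)\sim3\sqrt6/(2\pi N_t)$ almost surely. This function is regularly varying of index $-\beta/2$. Karamata's Tauberian theorem and the monotone density theorem \cite[Section~1.7]{BGT} yield $F(t)\sim\Phi(1/t)/\Gamma(1-\beta/2)$ and $p^\tau_t(0,0)\sim\beta F(t)/(2t)$.
\end{proof}

\subsection{Loops in dimensions four and higher}
Let $\mu$ be the measure $\int_0^\infty P_0((Y_u)_{u\le s}\in\cdot\,,\,Y_s=0)\,ds$ on loops. It has mass $h$ and does not depend on $\tau$. A loop has a duration $L$, a range $\cR$, local times $\ell_z$ and a clock $A=\sum_z\tau_z\ell_z$. The time change gives
\[F(t)=\mu(A>t).\]
The expected number of jumps of $Y$ on $\{Y_s=0\}$ is $s\,p_s^Y(0,e_1)\le s\,p_s^Y(0,0)$. Therefore
\begin{equation}\label{range}
\mu(L\in ds)=p^Y_s(0,0)\,ds,\qquad\mu(|\cR|;L\in ds)\le(1+s)p^Y_s(0,0)\,ds.
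\end{equation}
Now kill $Y$ at rate $\sigma\in[0,1]$. The killed walk hits $z$ with probability $g_\sigma(z)/g_\sigma(0)$, and then spends there an exponential total time of mean $g_\sigma(0)$. By the strong Markov property,
\begin{align}
\mu(e^{-\sigma L};\ell_z>u)&=g_\sigma(z)^2g_\sigma(0)^{-1}e^{-u/g_\sigma(0)},\label{loc}\\
\mu(e^{-\sigma L};z,z'\in\cR)&\le Cg_\sigma(z)g_\sigma(z-z')g_\sigma(z').\label{two}
\end{align}

Let $d\ge4$ and fix a small $\eps>0$. Put $\rho=t^{-\alpha(1-\eps)}$ and $r=\rho^{-1/d}t^{-\eps}$, and define
\begin{gather*}
\cD=\{z:|z|>r,\ \tau_z>t^{1-\eps}\},\qquad\cN=|\cD\cap\cR|,\\
A'=\sum_z\ell_z\tau_z\one_{\{\tau_z\le t^{1-\eps}\}},\qquad m_t=\E[\tau_0;\tau_0\le t^{1-\eps}]\le Ct^{1-\beta}\log t .
\end{gather*}
Outside an event of $\PP$-probability $O(t^{-d\eps})$, no site with $|z|\le r$ is deeper than $t^{1-\eps}$, and then
\begin{equation}\label{split}
A=A'+\sum_{z\in\cD}\tau_z\ell_z .
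\end{equation}

\begin{lemma}\label{lem:loop}
Let $T\ge1$ satisfy $m_tT\le t^{1+\eps/4}$. For large $t$, the following hold, with $C_0$ depending only on $d$ and $\alpha$.
\begin{enumerate}
\item[(i)] $\E\,\mu(L\le T,\ |A'-m_tL|>t^{1-\eps/4})=O(t^{-p})$ for every $p$.
\item[(ii)] $\E\,\mu(\cN;L\le T)\le t^{-\theta+C_0\eps}$ and $\E\,\mu(\cN(\cN-1);L\le T)\le\rho T\,t^{-\theta+C_0\eps}$.
\item[(iii)] If $d\ge5$, then $\E\,\mu(\cN;L>T)\le C\rho T^{2-d/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use $\one_{\{L\le T\}}\le e^{1-L/T}$ and $\sum_zg_{1/T}(z)=T$.

(i) By \eqref{loc}, the loops with $L\le T$ and $\max_z\ell_z>\log^2t$ have measure $O(t^{-p})$. For any other loop with $L\le T$, the variable $A'$ is a sum of independent terms bounded by $t^{1-\eps}\log^2t$. Its mean is $m_tL$ and its variance is at most $t^{2-3\eps/4}\log^2t$. Apply Bernstein's inequality.

(ii) By \eqref{loc}, the first expectation is at most
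\[C\rho\sum_{|z|>r}g_{1/T}(z)^2\le C\rho r^{4-d}\log t.\]
By \eqref{two} and Young's inequality, the second is at most $C\rho^2T\sum_{|z|>r}g_{1/T}(z)^2$. Finally, $\rho r^{4-d}=t^{-\theta+O(\eps)}$.

(iii) This follows from \eqref{range} and \eqref{srw}.
\end{proof}

Below, polynomial bounds on expectations are turned into almost sure bounds along $t=2^k$ by Markov's inequality and Borel-Cantelli. The exponents $c>0$ may depend on $\eps$.

\begin{proof}[Proof of Theorem~\ref{thm:phase}(iii)]
Here $\alpha>1$ and $\theta>d/2-1$. Take $T=t^{1+\eps/8}$ with $\eps$ small, so that $(m-m_t)T\le t^{1-c}$. By \eqref{split} and Lemma~\ref{lem:loop}(i),(ii), almost surely $|A-mL|\le t^{1-c}$ outside a set of loops of measure $O(t^{1-d/2-c})$. Applying this to times $s\in[t,2t]$ gives
\[F(s)\sim\mu(L>s/m)\sim\frac{K_d\,s^{1-d/2}}{d/2-1}.\]
The monotone density theorem completes the proof.
\end{proof}

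\begin{proof}[Proof of the limsup in Theorem~\ref{thm:phase}(iv)]
Fix $M>0$ and let $t_z=(M|z|^d\log|z|)^{1/\alpha}$ for large $z$. Since $\sum_z\PP(\tau_z\ge t_z)=\infty$, infinitely many $z$ have $\tau_z\ge t_z$. For these sites, \eqref{loc} gives
\[F(t_z)\ge\mu(\ell_z>1)\ge c|z|^{4-2d}\ge c\,(M\log t_z)^{1/\kappa}\,t_z^{-\theta},\]
with $c$ independent of $M$. Hence $\limsup t^\theta(\log t)^{-1/\kappa}F(t)=\infty$, and therefore, $\PP$-a.s.,
\begin{equation}\label{limsup}
\limsup_{t\to\infty}t^{1+\theta}(\log t)^{-1/\kappa}p_t^\tau(0,0)=\infty .
\end{equation}
As $\kappa=1$ when $d=4$, this proves the claim for all $d\ge4$.
\end{proof}

The remaining part of Theorem~\ref{thm:phase}(iv) is contained in Theorem~\ref{thm:fluct}.

\begin{proof}[Proof of Theorem~\ref{thm:fluct}(ii)]
Let $T_\pm=t^{4\alpha/d\pm\eps/8}$. Since $4\alpha/d\le\beta$, Lemma~\ref{lem:loop} applies to both times, and $m_tT_-\le t^{1-c}$. Call a loop bad if
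\[L>T_+,\quad\text{or}\quad|A'-m_tL|>t^{1-\eps/4},\quad\text{or}\quad\cN\ge2,\quad\text{or}\quad\cN\ge1\text{ and }L>T_- .\]
We have $T_+^{1-d/2}\le t^{-\theta-c}$, $T_-^{1-d/2}=t^{-\theta+O(\eps)}$ and $\rho T_\pm=t^{-\alpha(1-4/d)+O(\eps)}$. So, for small $\eps$, Lemma~\ref{lem:loop} shows that almost surely
\[\mu(1+\cN;\text{bad})=O(t^{-\theta-c}).\]

Consider a loop that is not bad. If $\cN=1$, with visited trap $z$, then $A=\tau_z\ell_z+O(t^{1-c})$. If $\cN=0$, then $A=m_tL+O(t^{1-c})$. In the latter case, $m_tL=mL+O(t^{1-c})$ if $\alpha=d/4$, while $m_tL=O(t^{1-c})$ if $\alpha<d/4$, because then $4\alpha/d<\beta$. Thus, for $s\in[t/2,4t]$, the indicator $\one_{\{A>s\}}$ lies between the two values $\chi(s\pm Ct^{1-c})$, where
\[\chi(s)=\one_{\{\alpha=d/4\}}\one_{\{mL>s\}}+\sum_{z\in\cD}\one_{\{\tau_z\ell_z>s\}}\le1+\cN .\]
Integrating and using \eqref{loc}, we find that, up to an error $O(t^{-\theta-c})$, $F(s)$ lies between the two values $F_*(s\pm Ct^{1-c})$, where
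\[F_*(s)=\frac{Ks^{1-d/2}}{d/2-1}+\frac1h\sum_zg(z)^2e^{-s/(h\tau_z)}.\]
Here we have added the sites outside $\cD$, which contribute $O(\exp(-ct^\eps))$.

The mean of $\sum_{z\in\cD}g(z)^2$ is $t^{-\theta+O(\eps)}$. Using this with arbitrarily small $\eps$ shows that $F_*(s)\le s^{-\theta+o(1)}$ almost surely. Also $|F_*^{(j)}(s)|\le Cs^{-j}F_*(s/2)$ for $j=1,2$. It follows that $F(s)=F_*(s)+O(s^{-\theta-c})$ for some $c>0$. Since $F$ is convex, its derivative lies between its difference quotients with steps $\pm s^{1-c/2}$. Therefore
\[p^\tau_s(0,0)=-F_*'(s)+O(s^{-1-\theta-c/3}),\]
which is \eqref{onetrap}. In particular, $\Sigma_t=S_t+O(t^{-c})$. Since $1/\kappa=2-4/d$, the remaining statements follow from Proposition~\ref{prop:S} and \eqref{limsup}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fluct}(i)]
Now $d=4$ and $\theta=\alpha\le1$. Put $U=t^{-\alpha}\log t$. We will show that, in probability,
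\begin{equation}\label{F4}
F(t)/U\to\tfrac2{\pi^2}\big(\alpha\Gamma(1+\alpha)h^{\alpha-1}+2\cdot\one_{\{\alpha=1\}}\big).
\end{equation}
The theorem then follows by bounding $-F'(t)$ between difference quotients. Fix a small $\delta>0$, take $\eps$ much smaller than $\delta$, and set $T=t^{\alpha-\delta}$.

\emph{Step 1: loops with $L\le T$.} We have $m_tT=o(t)$ and $\rho T\le t^{-\delta/2}$. By Lemma~\ref{lem:loop}, with probability tending to one, these loops satisfy $\cN\le1$ and $A'=o(t)$ outside a set $\mathcal B$ with $\mu(1+\cN;\mathcal B)=o(U)$. So, up to $o(U)$, the measure $\mu(A>t,L\le T)$ lies between two sums of the form $\sum_{z\in\cD}\mu(\tau_z\ell_z>t',L\le T)$, with deterministic $t'\sim t$. For $\sigma_1=t^{-\alpha+2\delta}$ and $\sigma_2=t^{-\alpha}$,
\[e^{-\sigma_1L}-e^{-t^\delta/2}e^{-\sigma_1L/2}\le\one_{\{L\le T\}}\le(1+o(1))e^{-\sigma_2L}.\]
By \eqref{loc}, it therefore suffices to estimate, for $\sigma\in\{\sigma_1,\sigma_2\}$, the sum of independent terms
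\[g_\sigma(0)^{-1}\sum_{z\in\cD}g_\sigma(z)^2\exp\big(-t'/(g_\sigma(0)\tau_z)\big).\]
Let $n=t^{\alpha/4}$. The terms with $r<|z|\le n$ have total mean $O(\eps U)$. Those with $|z|>n$ have total variance $O(t^{-\alpha}n^{-4})=o(U^2)$, and total mean asymptotic to
\[\Gamma(1+\alpha)h^{\alpha-1}t^{-\alpha}\sum_{|z|>n}g_\sigma(z)^2.\]
By \eqref{srw}, $\sum_zg_\sigma(z)^2=\int se^{-\sigma s}p^Y_s(0,0)\,ds\sim\frac4{\pi^2}\log\frac1\sigma$. Since $\sigma n^2\to0$, we also have $\sum_{|z|\le n}g_\sigma(z)^2\sim\frac8{\pi^2}\log n$. The difference is $(2\alpha/\pi^2+O(\delta))\log t$, which produces the first term in \eqref{F4}.

\emph{Step 2: loops with $L>T$.} For a fixed loop, $A>t$ implies $\hat A:=\sum_z(\tau_z\ell_z\wedge t)\ge t$. If $\alpha<1$, Markov's inequality gives
\[\PP(A>t)\le C\sum_z(\ell_z/t)^\alpha\le Ct^{-\alpha}(L+|\cR|).\]
By \eqref{range}, $\E\,\mu(A>t,T<L\le t^\alpha)=O(\delta U)$, and also $\mu(L>t^\alpha)=o(U)$.

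If $\alpha=1$, then $\E\hat A\le L(1+\log t)+|\cR|$ and $\mathrm{Var}\,\hat A\le2Lt$. Put $\delta'=\delta^{1/3}$ and $T_\pm=(1\pm\delta')t/\log t$. For $L\le T_-$, Chebyshev's inequality gives $\PP(A>t)\le C\delta'^{-2}(L+|\cR|)/t$; this bound is trivial if $|\cR|>\delta't/4$. Hence $\E\,\mu(A>t,T<L\le T_-)=O(\delta'U)$. On the other hand, $m_t=(1-\eps)\log t$. So by Lemma~\ref{lem:loop}(i), with probability tending to one, the loops with $T_+\le L\le t$ have $A\ge A'>t$ outside a set of measure $o(U)$. Finally, $\mu(L>t)=o(U)$ and $\mu(L>T_\pm)=(4/\pi^2+O(\delta'))U$. This produces the second term in \eqref{F4}.

The error terms are small in probability by Markov's inequality, so letting $\delta\downarrow0$ proves \eqref{F4}.
\end{proof}

\section{Quantitative homogenization for $d=2$}\label{sec:plane}

\subsection{A local law for the resolvent}
Let $t$ be large, and write
\[h=h_t,\quad N=N_t,\quad\eps=(\log t)^{-1/2},\quad\eta=\frac{\log\log t}{\log t},\quad\lambda=\frac\zeta t,\quad\sigma=\frac{\zeta^\beta}{N^2}.\]
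Unless stated otherwise, $\zeta\in\cC$ and $|\zeta|\le\log^2t$. The symbol $\lesssim$ hides a factor $C(1+|\zeta|)^C$, where $C$ may depend on $\alpha$ and on the moment $q\ge2$. We write $\omega$ for a function of the form
\[\omega(x)=\Big(1+\log_+\frac N{1+|x|}\Big)^Ce^{-c|x|/N},\]
with constants that may change from line to line. Note that $\sum_z\omega(z)\omega(x-z)\le CN^2e^{-c|x|/N}$. The usual Fourier estimates for the planar Green function read
\begin{equation}\label{g2}
\begin{gathered}
|g_\sigma(x)|+|k_\zeta(x/N)|\lesssim\omega(x),\qquad g_\sigma(0)=\tfrac1\pi\log(8/\sigma)+O(N^{-1}),\\
|g_\sigma(x)-k_\zeta(x/N)|\lesssim|x|^{-1}\quad(x\ne0).
\end{gathered}
\end{equation}
Together they give $|g_\sigma(x)-k_\zeta(x/N)|\lesssim(1+|x|)^{-1/2}\omega(x)$ for all $x$.

Put $w_z=\min(\tau_z/t,1/h)$ and $J_z=1+h/|\gamma_z|$. By \eqref{sector} and \eqref{Eb},
\begin{equation}\label{w}
|b_z|\lesssim w_zJ_z,\qquad|\bar b_z|\lesssim w_z,\qquad\E w_z\asymp N^{-2},\qquad\E w_z^q\le Ch^{1-q}N^{-2}.
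\end{equation}
Lemma~\ref{lem:ros} then yields
\begin{equation}\label{wsum}
\Big\|\sum_zw_z\omega(z)\Big\|_q\le C,\qquad\Big\|\sum_zw_z(1+|z|)^{-1/2}\omega(z)\Big\|_q\le Ct^{-c}.
\end{equation}

We will often pass from $G$ to $G^z$ as follows. If $U$ does not depend on $\tau_z$, then $\|U\|_q\le C\|U\one_{\{\tau_z\le2\}}\|_q$. Moreover, since $|\gamma_z|\le Ch$,
\begin{equation}\label{cav}
G^z(x,z)=(1+\lambda\tau_z\gamma_z)G(x,z)=(1+O(t^{-1/2}))G(x,z)\quad\text{on }\{\tau_z\le2\}.
\end{equation}

\begin{lemma}\label{lem:apriori}
\hspace{1pt}
\begin{enumerate}
\item[(i)] $\|J_z\|_q\le C$.
\item[(ii)] If $R_z\ge0$ does not depend on $\tau_z$ and $\|R_z\|_{2q}\le\omega(z)$ for each $z$, then $\|\sum_zw_zR_z\|_q\le C$.
\item[(iii)] $\|G(x,z)\|_q+\|G^z(x,z)\|_q\lesssim\omega(x-z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Until the last step, we allow the larger range $|\arg\zeta|\le7\pi/8$, $\frac14\le|\zeta|\le4\log^2t$.

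(i) Let $r=t^{\beta/8}$. Outside an event of probability $O(t^{-c})$, all depths within distance $r$ of $z$ are at most $t^{1/3}$, and so $|\lambda|\tau\le r^{-2}$ there. Restricting \eqref{FK} to $s\le r^2$ and to paths that stay in this ball gives $\gamma_z(|\lambda|)\ge c\log r$. On the exceptional event, use $\gamma_z(|\lambda|)\ge1$. The claim follows from \eqref{sector}.

(ii) With $S=\sum_zw_z\omega(z)$, Jensen's inequality gives
\[\Big(\sum_zw_zR_z\Big)^{2q}\le S^{2q-1}\sum_zw_z\omega(z)\big(R_z/\omega(z)\big)^{2q}.\]
By independence, the last sum has bounded mean. Take square roots, and use Cauchy-Schwarz and \eqref{wsum}.

(iii) By \eqref{cav}, it is enough to treat $G$. For real $\lambda\ge1/(4t)$, the bound follows from monotonicity and Lemma~\ref{lem:ann}, applied at $\lambda=1/(4t)$ with $M=Ch$. Next, set
\[Q_x=|\lambda|\int\frac{\nu_{xx}(ds)}{(|\lambda|+s)^2}=|\lambda|\sum_z\tau_zG_{|\lambda|}(x,z)^2\le\sum_zb_zG^z(x,z)^2,\]
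where the right-hand side is evaluated at $|\lambda|$. By (i), (ii) and the real case, $\|Q_x\|_q\lesssim1$. The Cauchy-Schwarz inequality for spectral measures gives
\[|G_\lambda(x,y)-G_{|\lambda|}(x,y)|\le C|\lambda|\int\frac{|\nu_{xy}|(ds)}{(|\lambda|+s)^2}\le C(Q_xQ_y)^{1/2}.\]
Hence $\|G_\lambda(x,y)\|_q\lesssim1+\omega(x-y)$, which suffices when $|x-y|\le N$.

Finally, let $|x-y|>N$ and $\zeta\in\cC$. The function $\zeta'\mapsto\log\|G_{\zeta'/t}(x,y)\|_q$ is subharmonic on $\{\frac14<|\zeta'/\zeta|<4,\ |\arg\zeta'|<7\pi/8\}$, where it is at most $C\log(2+|\zeta|)$. On the real segment $[|\zeta|/2,2|\zeta|]$ it is at most $C-c|x-y|/N$. The harmonic measure of this segment from $\zeta$ is bounded below, so the two-constants theorem gives the exponential decay.
\end{proof}

\begin{prop}\label{prop:local}
Uniformly in $x\in\Z^2$,
\begin{gather}
\|G(0,x)-g_\sigma(x)\|_q\lesssim\eps\,e^{-c|x|/N},\label{law1}\\
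\Big\|G(0,x)-g_\sigma(x)+\sum_z(\bar b_z-\E\bar b_z)g_\sigma(z)g_\sigma(x-z)\Big\|_q\lesssim\eta.\label{law2}
\end{gather}
Furthermore, $|b_xG^x(0,x)-\bar b_xg_\sigma(x)|\le w_xR_x$, where $R_x$ does not depend on $\tau_x$ and $\|R_x\|_q\lesssim\eps\,\omega(x)$.
\end{prop}
\begin{proof}
\emph{Step 1: concentration.} By \eqref{rank1} and \eqref{w}, Lemma~\ref{lem:ros} applies to $G(0,x)$ with $R_z\lesssim J_z|G^z(0,z)G^z(z,x)|$. Lemma~\ref{lem:apriori} gives $\|R_z\|_q\lesssim\omega(z)\omega(x-z)$, and hence
\begin{equation}\label{conc}
\|G(0,x)-\bar G(x)\|_q\lesssim\big(h^{-1/2}+h^{-1+1/q}\big)e^{-c|x|/N}\lesssim\eps\,e^{-c|x|/N}.
\end{equation}

\emph{Step 2: the mean.} In \eqref{mean}, Lemma~\ref{lem:apriori} and \eqref{w} give the crude bound $|e(z)|\lesssim N^{-2}\omega(z)$, and so $|\bar G(0)-g_\sigma(0)|\lesssim1$. We have $\pi^{-1}\log N^2=h+O(\log\log t)$. Thus \eqref{g2}, \eqref{conc} and \eqref{cav} imply $\|\gamma_z-h\|_q\lesssim\log\log t$. By \eqref{bb} and $|\bar b_z|\le C/h$,
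\begin{equation}\label{bclose}
|b_z-\bar b_z|\lesssim w_zJ_z',\qquad J_z':=J_z|\gamma_z-h|/h,\qquad\|J'_z\|_q\lesssim\eta .
\end{equation}
Now write
\[e(z)=\E[(b_z-\bar b_z)G^z(0,z)]+(\E\bar b_z-\sigma)\E G^z(0,z)+\sigma\E[b_z\gamma_zG^z(0,z)].\]
By \eqref{bclose} and \eqref{Eb}, the first two terms are $\lesssim\eta N^{-2}\omega(z)$. The third is $\lesssim hN^{-4}\omega(z)$. Therefore
\begin{equation}\label{meanclose}
|\bar G(x)-g_\sigma(x)|\lesssim\eta\,e^{-c|x|/N}.
\end{equation}
Together with \eqref{conc}, this proves \eqref{law1}. By \eqref{cav} and stationarity, it follows that
\begin{equation}\label{cavclose}
\|G^z(x,z)-g_\sigma(x-z)\|_q\lesssim\eps\,\omega(x-z).
\end{equation}
This and \eqref{bclose} give the last assertion of the proposition.

\emph{Step 3: linearization.} Let $U=G(0,x)+\sum_z\bar b_zg_\sigma(z)g_\sigma(x-z)$, and let $U^z$ be its value at $\tau_z=0$. Then
\[U-U^z=\bar b_zg_\sigma(z)g_\sigma(x-z)-b_zG^z(0,z)G^z(z,x).\]
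By \eqref{bclose} and \eqref{cavclose}, Lemma~\ref{lem:ros} applies with $\|R_z\|_q\lesssim\eps\,\omega(z)\omega(x-z)$. So $\|U-\E U\|_q\lesssim\eps^2$, and \eqref{law2} follows from \eqref{meanclose}.
\end{proof}

\subsection{Quantitative local CLT and Berry-Esseen theorem}
For $s\in[1,2]$, the spectral representation and \eqref{rank1} give
\begin{equation}\label{inv}
t\,p^\tau_{st}(0,x)=\cint e^{s\zeta}G(0,x)\,d\zeta,\qquad
P_0^\tau(X_{st}=x)=\cint\frac{e^{s\zeta}}\zeta\,b_xG^x(0,x)\,d\zeta .
\end{equation}
The part of $\cC$ with $|\zeta|>\log^2t$ can be ignored. Indeed, since $\tau\ge1$, the form of $\lambda\tau-\Delta$ stays coercive after conjugation by $e^{\xi\cdot x}$ with $|\xi|\le ct^{-1/2}$ (the Combes-Thomas argument). This gives $|G(0,x)|\le Cte^{-c|x|/\sqrt t}$ on all of $\cC$. The same bound holds for $b_xG^x(0,x)=\delta_0(x)+\Delta G(0,\cdot)(x)$. As $|e^{s\zeta}|\le Ce^{-c|\zeta|}$, this part of the contour contributes $O(t^{-p})$ for every $p$, even after summation over $x$. It is also negligible in $L^q$ for the explicit comparison kernels used below. On the rest of $\cC$, the exponential absorbs the powers of $|\zeta|$ hidden in $\lesssim$.

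Observe also that an $L^q$ bound $O(\eps)$, for all $q$, on a supremum over $[t,2t]$ implies an almost sure bound $O((\log t)^{-1/2+\delta})$. This follows from Markov's inequality and Borel-Cantelli along $t=2^k$.

\begin{proof}[Proof of Theorem~\ref{thm:phase}(i)]
Under the first integral in \eqref{inv}, a constant gives $0$ and $-\log\zeta$ gives $1/s$. Hence \eqref{g2} and \eqref{law1} yield
\[\Big\|\sup_{s\in[1,2]}\big|st\,p^\tau_{st}(0,0)-\beta/\pi\big|\Big\|_q\le C\eps.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:llt}(i)]
The pointwise bound follows from \eqref{inv}, \eqref{law1} and \eqref{g2}. For the total variation bound, define
\[\tilde\pi_s(x)=\cint\frac{e^{s\zeta}}\zeta\,\bar b_x\,k_\zeta(x/N)\,d\zeta,\qquad s\in[1,2].\]
By Proposition~\ref{prop:local}, Lemma~\ref{lem:apriori}(ii) and \eqref{wsum},
\[\Big\|\sum_x\big|b_xG^x(0,x)-\bar b_xk_\zeta(x/N)\big|\Big\|_q\lesssim\eps .\]
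So $\sup_s\sum_x|P_0^\tau(X_{st}=x)-\tilde\pi_s(x)|$ is $O(\eps)$ in $L^q$. A change of variables shows that $\pi_{st}(x)$ is given by the same formula as $\tilde\pi_s(x)$, with $h$ replaced by $h_{st}$ and $N$ replaced by $s^{-\beta/2}N_{st}$. Both replacements are by factors $1+O(\eps^2)$. Thus
\begin{equation}\label{pipi}
|\pi_{st}(x)-\tilde\pi_s(x)|\le C\eps^2w_x\omega(x),
\end{equation}
and \eqref{wsum} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:be}(i)]
By the previous proof, we may replace the law of $X_{st}$ by $\tilde\pi_s$. Cairoli's inequality \cite{Ca} states that, for independent centred variables $(\xi_x)_{x\in\Z^2}$,
\[\Big\|\sup_y\Big|\sum_{x\le y}\xi_x\Big|\Big\|_q\le C_q\Big\|\sum_x\xi_x\Big\|_q.\]
For $\xi_x=(\bar b_x-\E\bar b_x)k_\zeta(x/N)$, the right-hand side is $\lesssim\eps$ by Lemma~\ref{lem:ros}. Integrating over $\cC$, we see that $\sup_{s,y}|\sum_{x\le y}(\tilde\pi_s(x)-\E\tilde\pi_s(x))|$ is $O(\eps)$ in $L^q$.

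It remains to identify the mean, and by \eqref{pipi} it suffices to do so for $\pi_t$. The density of $Z$ is $\mathsf f(y)=\cint e^\zeta\zeta^{\beta-1}k_\zeta(y)\,d\zeta$. By \eqref{Eb},
\[\E\pi_t(x)=N^{-2}\big(\mathsf f(x/N)+O(\eta\,\omega(x))\big),\qquad x\ne0.\]
Since $|\nabla\mathsf f(y)|\le C|y|^{-1}e^{-c|y|}$, the Riemann sums of $\mathsf f$ over quadrants differ from the corresponding integrals by $O(N^{-1/2})$.
\end{proof}

\subsection{Gaussian fluctuations}
Let $\alpha<1$. Suppose that $H$ is a real continuous function on $(\R^2\setminus\{0\})\times(0,\infty)$ with
\[|H(y,u)|\le C(u\wedge1)\big(1+\log_+|y|^{-1}\big)^2e^{-c|y|},\]
and put
\[W_t(H)=\frac1h\sum_{z\ne0}\big(H(z/N,h\tau_z/t)-\E H(z/N,h\tau_z/t)\big).\]
The variable $h\tau_z/t$ has density $\alpha h\,c_\alpha^{-1}N^{-2}u^{-1-\alpha}$ on $[h/t,\infty)$. Therefore
\begin{equation}\label{var}
\eps^{-2}\,\mathrm{Var}\,W_t(H)\to v(H)^2:=\frac{\sin\pi\alpha}\alpha\int_{\R^2}\int_0^\infty H(y,u)^2\frac{du\,dy}{u^{1+\alpha}},
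\end{equation}
while the third absolute moments of the summands add up to $O(\eps^4)$. By Lyapunov's theorem, $W_t(H)/\eps$ converges in distribution to a centred normal law of variance $v(H)^2$.

\begin{proof}[Proof of Theorem~\ref{thm:be}(ii)]
Let $f_N=f(\cdot/N)$. Summing the second formula in \eqref{inv} by parts gives
\[E_0^\tau f(X_t/N)=f(0)+\cint\frac{e^\zeta}\zeta\sum_x\Delta f_N(x)\,G(0,x)\,d\zeta.\]
We insert \eqref{law2}, noting that $\sum_x|\Delta f_N(x)|\le C$. Put $\varphi_\zeta=k_\zeta*\frac14\nabla^2f=\zeta^\alpha k_\zeta*f-f$. By \eqref{g2},
\[|(g_\sigma*\Delta f_N)(z)-\varphi_\zeta(z/N)|\lesssim N^{-c}\omega(z).\]
Using \eqref{wsum} to replace the remaining factor $g_\sigma(z)$ by $k_\zeta(z/N)$, we obtain
\begin{gather*}
\big\|E_0^\tau f(X_t/N)-Ef(Z)-W_t(H_f)\big\|_q\le C\eta,\\
H_f(y,u)=-\cint e^\zeta\frac{u\,k_\zeta(y)\varphi_\zeta(y)}{1+\zeta u}\,d\zeta .
\end{gather*}
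As $\eta=o(\eps)$, the normal limit follows. Letting $y\to0$ and then $u\to\infty$, the ratio $H_f(y,u)/\log|y|^{-1}$ tends to $\frac2\pi(f(0)-Ef(Z))$. So $v(H_f)>0$ when $Ef(Z)\ne f(0)$. The final claim follows from
\[|E_0^\tau f(X_t/N)-Ef(Z)|\le\|\partial_1\partial_2f\|_{L^1}D_t.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:llt}(ii)]
As $y\to0$, we have $H_0(y,u)\sim(\frac2\pi\log|y|)^2u^{-1}e^{-1/u}$, so $v=v(H_0)>0$. Let $\mathcal A_t=\{z:(\log t)^{-2}\le|z|/N\le\log^2t\}$, and set
\[\mathcal W_t(\zeta)=-\sum_{z\in\mathcal A_t}(\bar b_z-\E\bar b_z)k_\zeta(z/N)^2,\qquad
M_t(s)=\frac s{2\pi i}\int_\cC e^{s\zeta}\mathcal W_t(\zeta)\,d\zeta .\]
By \eqref{inv}, \eqref{law2}, \eqref{g2} and \eqref{wsum}, the quantity
\[\sup_{s\in[1,2]}\big|st\,p^\tau_{st}(0,0)-\alpha/\pi-M_t(s)\big|\]
is bounded by a term that is $O(\eta)$ in every $L^q$, plus the contribution of the sites outside $\mathcal A_t$. The latter has mean $O((\log t)^{-3})$. Hence this quantity is $o(\eps)$ in probability, and almost surely along any sequence with $\log t_j\ge cj$.

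Now $M_t(1)$ is the part of $W_t(H_0)$ indexed by $\mathcal A_t$, which gives the normal limit. It is a sum of independent centred terms, each bounded by $C\eps^2(\log\log t)^C$, and its variance is asymptotic to $v^2\eps^2$. Put $a_t=\eps\sqrt{2\log\log t}$ and fix a small $\delta>0$. Kolmogorov's exponential bounds \cite[Theorem~5.2.2]{St} state that, for each fixed $x>0$, either sign and all large $t$,
\begin{equation}\label{kol}
(\log t)^{-(1+\delta)x^2}\le\PP\big(\pm M_t(1)>xva_t\big)\le(\log t)^{-(1-\delta)x^2}.
\end{equation}

For the upper bound, take $t_j=e^{\delta j}$ and $x=1+\delta$. The right-hand side of \eqref{kol} is summable, so eventually $|M_{t_j}(1)|\le(1+\delta)va_{t_j}$. To fill in the gaps, apply Bernstein's inequality in moment form with $q=2\log\log t$. It gives
\[\|\mathcal W_t(\zeta)\|_q\le C|\zeta|^C\big(\sqrt q\,\eps+q\eps^2(\log\log t)^C\big)\le C|\zeta|^Ca_t\]
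for all $\zeta\in\cC$, with $C$ independent of $q$. By Minkowski's and Markov's inequalities, $\sup_{s\in[1,2]}|\partial_sM_t(s)|\le Ca_t$ outside an event of probability $e^{-q}=(\log t)^{-2}$. So, for all large $j$, $M_{t_j}$ oscillates by at most $C\delta a_{t_j}$ on $[1,e^\delta]$. Letting $\delta\downarrow0$ shows that the limsup is at most $v$.

For the lower bound, take $t_j=\exp(j^{1+\delta})$ and $x=1-\delta$. The annuli $\mathcal A_{t_j}$ are disjoint for large $j$, so the variables $M_{t_j}(1)$ are eventually independent. The left-hand side of \eqref{kol} equals $j^{-(1-\delta^2)^2}$, which is not summable. By the second Borel-Cantelli lemma, the limsup is at least $(1-\delta)v$, and $\delta$ was arbitrary.
\end{proof}

\end{document}
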